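# THE RECOGNITION OF GOOD COVERS IN 3-SPACE

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Which intersection patterns can be formed by topological balls in 3-space? The main aim of this article is to show that, for tame sets, there is an algorithm that decides this.

Let $U_1,\dots,U_n$ be non-empty subsets of $\mathbb R^d$, and for non-empty $\sigma\subseteq\{1,\dots,n\}$ write $U_\sigma=\bigcap_{i\in\sigma}U_i$. The *nerve* of this family is the simplicial complex consisting of the empty set and those $\sigma$ with $U_\sigma\neq\emptyset$. The family is a *good cover* if every non-empty $U_\sigma$ is contractible. It is an *acyclic cover* if every non-empty $U_\sigma$ has the rational homology of a point. These are the standard topological substitutes for families of convex sets in Helly-type theorems [2].

Nerves of convex sets can be recognised in every dimension, by solving systems of polynomial inequalities [13]. Good covers behave very differently. Tancer and Tonkonog [14] proved that, for each $d\ge5$, no algorithm decides whether a complex is the nerve of a good cover by open sets in $\mathbb R^d$. They asked for which $k$ and $d$ there is such an algorithm for complexes of dimension at most $k$ (Question 7.2 in [14]). When $d=3$, every graph is a nerve. To our knowledge, no algorithm was known for any $k\ge2$.

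We say that a family in $\mathbb R^3$ is *tame* if its members are all open or all closed, and some triangulation of $S^3=\mathbb R^3\cup\{\infty\}$ makes each of them a union of open simplices. For example, any finite family of open semi-algebraic sets is tame, as is any finite family of closed ones (Section 9.2 of [3]). A complex is *tamely representable* if it is the nerve of a tame good cover in $\mathbb R^3$. The decision problem TAME NERVE takes as its input a finite simplicial complex, given as a list of its simplices, and asks whether it is tamely representable. There is no restriction on its dimension.

**Theorem 1.1.** *TAME NERVE is decidable.*

The precise notion of cover makes no difference here, because of the following result.

**Theorem 1.2.** *For a finite simplicial complex $K$, the following are equivalent:*

*(i) $K$ is the nerve of a tame acyclic cover in $\mathbb R^3$;*

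*(ii) $K$ is the nerve of a family of compact polyhedra in $\mathbb R^3$ in which each non-empty intersection is a PL 3-ball;*

*(iii) $K$ is the nerve of a tame family of open sets in $\mathbb R^3$ in which each non-empty intersection is an open 3-ball.*

Our algorithm calls the one of Matoušek, Sedgwick, Tancer and Wagner. They proved that it is decidable whether a triangulated compact 3-manifold with boundary embeds in $S^3$ (Theorem 1.3 in [7]). We use 3-MANIFOLD EMBEDDING to denote this problem for connected orientable manifolds with non-empty boundary.

Their result cannot be applied to the nerve itself. The cone on a tamely representable complex is tamely representable, since one may add a set containing all the others. So nerves can have any dimension, and even 2-dimensional ones need not embed in any 3-manifold. Tancer and Tonkonog showed that representability of a fine subdivision implies embeddability when $k\le(2d-3)/3$, but for $d=3$ this covers only graphs.

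Instead, we introduce *templates*. A template for $K$ is a triangulated 3-manifold whose tetrahedra are labelled by simplices of $K$, subject to four conditions that can be checked in polynomial time. The following is the main theorem of this paper.

**Theorem 1.3.** *There is a universal computable constant $C$ with the following property. A complex $K$ with $m$ simplices is tamely representable if and only if it has a template with at most $Cm^{10}$ tetrahedra that embeds in $S^3$.*

There is also a reduction in the opposite direction, which does not require tameness.

**Theorem 1.4.** *Given a triangulated compact connected orientable 3-manifold $L$ with non-empty boundary, one can construct in polynomial time a 3-dimensional complex $K$ for which the following are equivalent:*

*(i) $L$ embeds in $S^3$;*

*(ii) $K$ is tamely representable;*

*(iii) $K$ is the nerve of a good cover by arbitrary open sets in $\mathbb R^3$.*

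De Mesmay, Rieck, Sedgwick and Tancer proved that 3-MANIFOLD EMBEDDING is NP-hard [4]. So we obtain the following.

**Corollary 1.5.** *TAME NERVE is NP-hard, and so is the recognition of nerves of arbitrary open good covers in $\mathbb R^3$. Moreover, TAME NERVE lies in NP if and only if 3-MANIFOLD EMBEDDING does.*

The definition in [14] permits wild open sets, such as the Whitehead manifold. We have not proved that these give the same nerves as tame sets, except for the complexes in Theorem 1.4. Thus, Theorem 1.1 answers the question of Tancer and Tonkonog for $d=3$ and all $k$ in the tame setting, and decidability for wild covers remains open.

### 1.1. Overview of the proof

We first replace the cover by a decomposition of $S^3$ into labelled regions. For each non-empty simplex $\sigma$ of $K$, the regions whose labels contain $\sigma$ form a ball $N_\sigma$. The regions meet along a 2-complex. We bound the number of its cells, making no attempt to control how it is embedded. A neighbourhood of this 2-complex then provides the template.

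We deal with the simplices in decreasing order of size. At the stage corresponding to $\sigma$, part of the sphere $\partial N_\sigma$ has already been simplified. The remainder is tiled by the regions outside $N_\sigma$, possibly in a very complicated way. We use two modifications.

The first concerns tiles whose labels are locally maximal. Such a tile cuts a piece off a larger ball. All but a bounded number of these pieces can be absorbed into $N_\sigma$ without affecting the homology of any intersection.

The second replaces the whole tiling by one whose size depends only on the number of locally maximal tiles and on the part already simplified. It takes place in a collar inside $N_\sigma$. The complications of the old tiling are thereby passed to regions with smaller labels, which are treated later.

### 1.2. Comparison with string graphs

The overall plan has a precedent in the plane. Pach and Tóth [11] and Schaefer and Štefankovič [12] showed that string graphs are recognisable by bounding the number of crossings in a representation, which leaves finitely many graphs to test for planarity. In our case, the planarity test is replaced by the algorithm of [7]. The method for obtaining the bound is different. It relies on the fact that all the intersections are balls, and it gives a polynomial bound where theirs is exponential.

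### 1.3. Structure of the paper

In Section 2, we introduce labelled decompositions and prove Theorem 1.2. In Section 3, we define the tilings. Sections 4 and 5 give the two modifications, and in Section 6 they are combined to bound the number of cells. In Section 7, we define templates and prove Theorems 1.1 and 1.3. Section 8 contains the proofs of Theorem 1.4 and Corollary 1.5.

## 2. Labelled decompositions

We work in the PL category, which is no restriction in dimension three [9]. Throughout, $K$ is a complex with vertex set $\{1,\dots,n\}$, where $n\ge 1$. It has $m$ simplices, including the empty one. Two simplices are *comparable* if one contains the other. *Acyclic* means having the rational homology of a point.

### 2.1. Decompositions

A *decomposition* of $S^3$ is a finite collection of compact connected 3-dimensional submanifolds, called *regions*, that cover $S^3$, have disjoint interiors and meet generically. This last condition refers to the division of $\mathbb R^3$ into the four cones on the faces of a tetrahedron centred at the origin. Near each point, the decomposition must look like this division near one of its points, with distinct cones corresponding to distinct regions. So the boundaries of the regions form a simple polyhedron in the sense of [8]. The dual 3-cells of a triangulation are an example.

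Any union of regions is a 3-manifold. If a connected union of regions is amalgamated into one region, the result is again a decomposition.

A *wall*, *edge* or *vertex* is a component of the set of points lying in exactly two, three or four regions, respectively. These are the *cells* of the decomposition. An edge may be a circle, and a wall need not be a disc.

Decompositions of compact surfaces are defined in the same way. The frontiers of the regions then form a trivalent graph, possibly with circle components, that is transverse to the boundary.

### 2.2. $K$-decompositions

Suppose that each region of a decomposition of $S^3$ is labelled by a simplex of $K$. Let $N_\sigma$ be the union of the regions whose labels contain $\sigma$. This is a *$K$-decomposition* if

(D1) distinct regions that meet have distinct, comparable labels;

(D2) $N_\sigma$ is a 3-ball for each non-empty $\sigma\in K$;

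(D3) some region has the empty label.

By (D1), the labels of the regions through any point form a chain. Hence
$$N_\sigma\cap N_\tau=N_{\sigma\cup\tau},\tag{1}$$
where the right-hand side is empty if $\sigma\cup\tau\notin K$.

Whenever we construct or change a labelling, we then amalgamate regions that meet and have equal labels. So, for (D1), only comparability needs to be checked. The following will be used to check (D2).

**Lemma 2.1.** *A compact acyclic 3-dimensional submanifold $N$ of $S^3$ is a 3-ball.*

*Proof.* By Alexander duality, the complement of $N$ is non-empty and connected. As $N$ is also connected, so is $\partial N$. Since $\chi(\partial N)=2\chi(N)=2$, it is a sphere. A PL sphere in $S^3$ bounds a ball on each side, by Alexander's theorem [1]. $\square$

### 2.3. From covers to decompositions

**Proposition 2.2.** *If $K$ is the nerve of a tame acyclic cover in $\mathbb R^3$, then there is a $K$-decomposition.*

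*Proof.* Let $\mathcal T$ be a triangulation of $S^3$ in which each $U_i$ is a union of open simplices. We may assume that $\infty$ is a vertex. Label each open simplex $s$ by $\{i:s\subseteq U_i\}$. This label lies in $K$, and the label of $\infty$ is empty.

Suppose that $s$ is a face of $s'$. If the sets are open, the label of $s$ is contained in that of $s'$. If they are closed, the reverse inclusion holds, unless $s=\infty$. In all cases, the labels are comparable.

The dual 3-cells of the barycentric subdivision $\mathcal T'$ correspond to the simplices of $\mathcal T$, and so they inherit labels. Two of them meet exactly when the simplices are incident. This gives (D1) and (D3).

Let $Q_\sigma$ be the full subcomplex of $\mathcal T'$ spanned by the barycentres of the open simplices in $U_\sigma$. Then $N_\sigma$ is a regular neighbourhood of $Q_\sigma$. A point lies in $U_\sigma$ exactly when, among the vertices of $\mathcal T'$ on which it has positive weight, the one that is the barycentre of the largest simplex lies in $Q_\sigma$. So, shrinking the weights on the vertices outside $Q_\sigma$ to zero, and rescaling, gives a deformation retraction of $U_\sigma$ onto $Q_\sigma$. Therefore $N_\sigma$ is acyclic, and Lemma 2.1 gives (D2). $\square$

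*Proof of Theorem 1.2.* Clearly, (ii) and (iii) each imply (i). Assume (i), and take a $K$-decomposition. By (D3), the balls $N_{\{1\}},\dots,N_{\{n\}}$ miss some point, which we take to be $\infty$. By (1) and (D2), they satisfy (ii), and their interiors satisfy (iii). $\square$

## 3. The exposed surface of a simplex

### 3.1. Tiles and peaks

Fix a $K$-decomposition. The *level* of a cell is the largest label of a region containing it. This is never empty. Let $c(\sigma)$ be the number of cells of level $\sigma$.

For non-empty $\sigma\in K$, the closures of the walls of level $\sigma$ are called *tiles*. Their union $P_\sigma$ is the *exposed surface* of $\sigma$. It is the part of the sphere $\partial N_\sigma$ lying in regions labelled exactly $\sigma$. So it is a compact subsurface of this sphere, possibly empty or disconnected, and the tiles form a decomposition of it.

On one side of a tile $A$, there is a region labelled $\sigma$. The label on the other side is the *outer label* $\mu(A)$, which is a proper subset of $\sigma$. Distinct tiles that meet have distinct, comparable outer labels.

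The local model shows that a point of $P_\sigma$ lies in $\partial P_\sigma$ exactly when it lies in a region whose label properly contains $\sigma$. Hence, the cells of level $\sigma$ are precisely those in the interior of $P_\sigma$.

Let $e(\sigma)$ be the number of edges in $\partial P_\sigma$. The level of each of these properly contains $\sigma$. Note that $P_\sigma$ has at most $e(\sigma)$ boundary components, and that at most $e(\sigma)$ tiles meet $\partial P_\sigma$.

A tile is a *peak* if no tile meeting it has a larger outer label. It is an *interior peak* if, in addition, it is disjoint from $\partial P_\sigma$.

### 3.2. Counting cells in a planar surface

**Lemma 3.1.** *Let $P$ be a compact subsurface of $S^2$ with at most $e$ boundary components, decomposed into $r$ regions. Then the total number of regions, and of edges and vertices not contained in $\partial P$, is at most $6(r+e)$.*

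*Proof.* The boundaries of the regions form a trivalent graph in $S^2$. Say that it has $v$ vertices, $k$ components and $f$ complementary regions. Then $f\le r+e$, and Euler's formula gives $f=1+k+v/2$. Counting circle components as edges, there are at most $3v/2+k$ edges. So there are at most $5v/2+k\le5f$ vertices and edges altogether. $\square$

### 3.3. Local modifications

A change from one $K$-decomposition to another is *$\sigma$-local* if there is a neighbourhood of the regions with labels not contained in $\sigma$ in which nothing is altered, and all new labels are subsets of $\sigma$.

A $\sigma$-local change preserves $c(\tau)$ and $e(\tau)$ whenever $\tau\not\subseteq\sigma$. It also preserves $e(\sigma)$.

## 4. Absorbing redundant pieces

In this section, we prove the following.

**Proposition 4.1.** *Let $\sigma\in K$ be non-empty. There is a $\sigma$-local change after which $P_\sigma$ has at most $m^2$ interior peaks.*

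### 4.1. The piece beyond a peak

Let $A$ be an interior peak with non-empty outer label $\rho$. Note that $N_\sigma\subseteq N_\rho$. The interior of $A$ lies in the interior of $N_\rho$. Each point of $\partial A$ lies in another tile, whose outer label is a proper subset of $\rho$, and so this point lies in $\partial N_\rho$.

Thus $A$ is a connected surface properly embedded in the ball $N_\rho$. It therefore separates this ball into two parts. The set $N_\sigma-A$ is connected, and so lies in one of them. Let $Y(A)$ be the closure of the other. Then $Y(A)$ is a union of regions, and $Y(A)\cap N_\sigma=A$.

Let $A'$ be another interior peak with outer label $\rho$. Then $A$ and $A'$ are disjoint, and so $Y(A')$ misses $A$. Since $Y(A')$ is connected and contains points of $N_\sigma$, it is disjoint from $Y(A)$.

We say that $A$ is *redundant* if the label of every region in $Y(A)$ is a subset of $\sigma$.

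**Lemma 4.2.** *For each non-empty $\rho$, at most $n$ interior peaks with outer label $\rho$ fail to be redundant.*

*Proof.* If $A$ is not redundant, then some label in $Y(A)$ contains an index $i\notin\sigma$. So $N_{\rho\cup\{i\}}$ is a ball in $N_\rho$ that meets $Y(A)$. It is disjoint from $A$, because every region meeting $A$ has its label contained in $\sigma$. Hence, it lies in $Y(A)$. The sets $Y(A)$ for the given $\rho$ are disjoint, and so each $i$ arises for at most one $A$. $\square$

### 4.2. Absorption

**Lemma 4.3.** *Let $A$ be a redundant peak. Relabelling every region in $Y(A)$ by $\sigma$ is a $\sigma$-local change to a $K$-decomposition with fewer regions.*

*Proof.* Write $Y=Y(A)$ and $\rho=\mu(A)$. Consider a region $R'$ not in $Y$ that meets a region $R$ in $Y$. If the label of $R'$ is smaller than that of $R$, then it is a subset of $\sigma$. If it is larger, then $R'$ lies in $N_\rho$, on the other side of $A$. So $R'$ meets $A$, and again its label is a subset of $\sigma$. This shows that the change is $\sigma$-local and that (D1) is preserved.

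No region in $Y$ has the empty label, and so (D3) is preserved. The number of regions decreases, because $Y$ is amalgamated with the region on the other side of $A$.

We now check (D2). If $\tau\not\subseteq\sigma$, then $N_\tau$ is unchanged. If $\emptyset\neq\tau\subseteq\sigma$, then it is replaced by $N_\tau\cup Y$. Set $Z=N_{\rho\cup\tau}$. This is a ball satisfying
$$A\subseteq N_\sigma\subseteq Z\subseteq N_\rho ,$$
and $Y\cap N_\tau=Y\cap Z$ by (1). Let $Y'$ be the closure of $N_\rho-Y$. Since $Y\cap Y'=A$ lies in $Z$, the relative chain complex of $(N_\rho,Z)$ splits as a direct sum, giving
$$H_*(N_\rho,Z)\cong H_*(Y,Y\cap Z)\oplus H_*(Y',Y'\cap Z).$$
The left-hand side is zero, as both spaces are balls. So, by excision,
$$H_*(N_\tau\cup Y,N_\tau)\cong H_*(Y,Y\cap N_\tau)=H_*(Y,Y\cap Z)=0.$$
Hence $N_\tau\cup Y$ is acyclic. It is a union of regions, and so it is a ball by Lemma 2.1. $\square$

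*Proof of Proposition 4.1.* Apply Lemma 4.3 until there are no redundant peaks. This terminates, because the number of regions decreases each time. By Lemma 4.2, there are then at most $n(m-2)$ interior peaks with non-empty outer label.

A peak with empty outer label meets no other tile. If it is interior, it is therefore all of $\partial N_\sigma$, and so there is at most one such peak. Finally, $n(m-2)+1\le m^2$. $\square$

## 5. Simplifying the exposed surface

A bound on the number of peaks does not bound the number of tiles. In this section, we remove the remaining complexity.

**Proposition 5.1.** *Suppose that $P_\sigma$ has $p$ peaks, and let $e=e(\sigma)$. Then there is a $\sigma$-local change after which $c(\sigma)\le36p+48e$.*

We may assume that $P=P_\sigma$ is non-empty. Remove from $P$ a thin open collar on $\partial P$, in which the tiling is a product. Let $P_0$ be the resulting compact surface, with the induced tiling.

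### 5.1. A simpler pattern

**Lemma 5.2.** *There is a decomposition of $P_0$ into at most $6(p+e)$ regions, called patches, each with a label $\nu(D)\subsetneq\sigma$, such that*

*(i) patches that meet have comparable labels;*

*(ii) if a patch $D$ meets a tile $A$, then $\mu(A)\subseteq\nu(D)$;*

*(iii) the frontiers of the patches are in general position with respect to those of the tiles.*

*Proof.* We first assign a peak to each tile $A$, by downward induction on $|\mu(A)|$. If $A$ is a peak, it is assigned to itself. Otherwise, choose a tile that meets $A$ and has larger outer label, and give $A$ the same peak as that tile.

For a peak $B$, the union of the tiles assigned to $B$ is connected, and each of these tiles has its outer label contained in $\mu(B)$. Choose an index $t(B)\in\sigma-\mu(B)$.

Now perform a small isotopy of the tiling of $P_0$. Push each edge into the adjacent tile with the smaller outer label, and each vertex into the adjacent tile with the smallest outer label. The image $\widehat A$ of a tile $A$ meets, among the original tiles, only $A$ and neighbours of $A$ with smaller outer labels.

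Let $Z_B$ be the union of the images of the tiles assigned to $B$. These $p$ surfaces, which we call *zones*, form a decomposition of $P_0$. By construction,
$$Z_B\text{ is disjoint from every original tile whose outer label contains }t(B).\tag{2}$$

We obtain the patches by thickening this decomposition. Take a small disc around each vertex in the interior of $P_0$, a thin band along the remainder of each edge not contained in $\partial P_0$, and the remainder of each zone. By Lemma 3.1, there are at most $6(p+e)$ patches.

Each patch $D$ comes from a vertex, edge or zone, and this is contained in three, two or one of the zones respectively. Let $\nu(D)$ be obtained from $\sigma$ by deleting $t(B)$ for each of these zones $Z_B$. This is a proper subset of $\sigma$.

When two patches meet, the objects that they come from are incident. So one of the two collections of zones contains the other, which gives (i).

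The sets in (2) are compact. So, if the discs and bands are thin enough, a patch $D$ misses every tile whose outer label contains an index deleted in forming $\nu(D)$. This gives (ii). Both properties persist under a small isotopy of the patches, which achieves (iii). $\square$

### 5.2. Inserting the pattern into a collar

*Proof of Proposition 5.1.* Let $P_0\times[0,1]$ be a thin collar inside the regions labelled $\sigma$. It meets their boundary exactly in $P_0\times\{1\}=P_0$. Remove this collar from those regions. For each patch $D$, make $D\times[0,1]$ a new region with label $\nu(D)$. This label is a simplex of $K$, since it is a subset of $\sigma$.

By (iii) of Lemma 5.2, the regions still meet generically. The collar is disjoint from all regions whose labels are not subsets of $\sigma$, and so the change is $\sigma$-local.

A new region $D\times[0,1]$ meets only other new regions, a region labelled $\sigma$, and the regions on the outer side of the tiles that meet $D$. So (D1) follows from (i) and (ii) of Lemma 5.2. Condition (D3) is unaffected.

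For (D2), note that $N_\tau$ is unchanged when $\tau\not\subseteq\sigma$. Suppose that $\emptyset\ne\tau\subseteq\sigma$, and let $E$ be the union of the patches whose labels do not contain $\tau$. The new $N_\tau$ is the closure of $N_\tau-(E\times[0,1])$. By (ii) of Lemma 5.2, no tile meeting $E$ has an outer label containing $\tau$. Hence $E$ is a compact subsurface of $\partial N_\tau$. We have therefore just removed a collar on a subsurface of the boundary, and so $N_\tau$ remains a ball.

The new exposed surface is
$$(P-P_0)\ \cup\ (\partial P_0\times[0,1])\ \cup\ (P_0\times\{0\}),$$
which has the same boundary as $P$. The first part is divided into at most $e$ connected pieces, each with a constant outer label. The remainder is divided into one such piece for each patch. So there are at most $6p+7e$ new tiles. By Lemma 3.1,
$$c(\sigma)\le6(6p+7e+e)=36p+48e.\qquad\square$$

## 6. Bounding the number of cells

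We now come to the central estimate.

**Theorem 6.1.** *If there is a $K$-decomposition, then there is one with at most $m^{10}$ cells.*

*Proof.* List the non-empty simplices of $K$ in order of non-increasing size. For each simplex $\sigma$ in turn, apply Proposition 4.1 and then Proposition 5.1. After the first of these, $P_\sigma$ has at most $m^2+e(\sigma)$ peaks. So, after the second,
$$c(\sigma)\le36m^2+84\,e(\sigma).\tag{3}$$
No later simplex in the list contains $\sigma$. Hence, by Section 3.3, later changes preserve both $c(\sigma)$ and $e(\sigma)$. So (3) holds for every non-empty $\sigma$ in the final decomposition.

In this decomposition, let $C_k$ be the number of cells whose level has at least $k$ elements. Consider an edge that is counted by $e(\sigma)$, where $|\sigma|=k$. Its level has more than $k$ elements. It is counted for only one simplex of size $k$, because the labels around it form a chain. Therefore $\sum_{|\sigma|=k}e(\sigma)\le C_{k+1}$. Summing (3) over the simplices of size $k$ gives
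$$C_k\le85\,C_{k+1}+36m^3 .$$

Let $h$ be the largest size of a simplex of $K$. Then $C_{h+1}=0$. Also $2^h\le m$, since $K$ contains every subset of such a simplex. So the total number of cells is
$$C_1\le36m^3\,\frac{85^h-1}{84}\le m^3\,2^{7h}\le m^{10}.\qquad\square$$

## 7. Templates and the algorithm

### 7.1. Definition

A *template* for $K$ is a simplicially triangulated compact connected orientable 3-manifold $X$ with non-empty boundary, with each tetrahedron labelled by a simplex of $K$, such that

(T1) tetrahedra that meet have comparable labels, possibly equal;

(T2) for each component of $\partial X$, all tetrahedra meeting it have the same label;

(T3) for each non-empty $\sigma\in K$, the triangles that separate a tetrahedron whose label contains $\sigma$ from one whose label does not form a 2-sphere $S_\sigma$;

(T4) some tetrahedron has the empty label.

All of this can be checked in polynomial time, since it requires only the recognition of 2-spheres and discs, together with tests for connectivity and orientability.

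### 7.2. An embedded template gives a cover

**Proposition 7.1.** *If a template for $K$ embeds in $S^3$, then $K$ is tamely representable.*

*Proof.* View $X$ as a PL submanifold of $S^3$. As $X$ is connected, each component of the closure of $S^3-X$ is bounded by a single component of $\partial X$. Give it the label provided by (T2). Let $N_\sigma$ be the union of the tetrahedra and complementary components whose labels contain $\sigma$.

By (T2) and (T3), the frontier of $N_\sigma$ is the sphere $S_\sigma$, and $N_\sigma$ lies on just one side of it. So $N_\sigma$ is a ball, for each non-empty $\sigma\in K$. By (T1) and (T2), equation (1) holds. By (T4), some point lies in none of these balls, and we take it to be $\infty$. Then $N_{\{1\}},\dots,N_{\{n\}}$ is a tame good cover with nerve $K$. $\square$

### 7.3. The existence of a small template

**Proposition 7.2.** *If there is a $K$-decomposition with $s$ cells, then there is a template for $K$ with $O(s)$ tetrahedra that embeds in $S^3$.*

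*Proof.* Let $W$ be the union of the cells. Divide each edge into three segments. The closure of a wall is a planar surface, since it lies in some sphere $\partial N_\sigma$. A planar surface with $b$ boundary segments has a triangulation extending them with $O(b+1)$ triangles. Each edge borders three walls. So $W$ has a triangulation with $O(s)$ triangles. We subdivide it barycentrically twice, so that it is simplicial and each closed surface in it contains two disjoint triangles.

Inside each region $R$, take a collar on $\partial R$. This is a union of prisms over triangles of $W$. Using an ordering of the vertices of $W$, divide each prism into three tetrahedra, and give these the label of $R$. The union of the collars is a 3-manifold containing $W$ in its interior.

When $\partial R$ is disconnected, join the components of its collar in a row, by 1-handles that run along disjoint arcs in $R$. Attach these along disjoint triangles, triangulate each with a bounded number of tetrahedra, and give them the label of $R$. There are at most $2s$ such handles in total.

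The resulting manifold $X\subset S^3$ has $O(s)$ tetrahedra. It is connected, because $S^3$ is connected and $X$ meets each region in a connected set containing the boundary of that region.

Conditions (T1) and (T4) follow from (D1) and (D3). Each component of $\partial X$ lies in the interior of a region, as do the interiors of all tetrahedra meeting it, which gives (T2). Finally, $S_\sigma=\partial N_\sigma$, and so (D2) gives (T3). $\square$

### 7.4. Proof of Theorems 1.1 and 1.3

If $K$ is tamely representable, then Proposition 2.2, Theorem 6.1 and Proposition 7.2 provide a template with at most $Cm^{10}$ tetrahedra that embeds in $S^3$. The constant $C$ can be read off from the construction in Proposition 7.2. The converse is Proposition 7.1. This proves Theorem 1.3.

The algorithm for TAME NERVE is as follows:

(1) List all simplicial complexes made from at most $Cm^{10}$ tetrahedra, with all labellings of their tetrahedra by simplices of $K$.

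(2) Discard those that are not templates for $K$.

(3) Apply the algorithm of Matoušek, Sedgwick, Tancer and Wagner [7] to each of the others, and answer 'yes' exactly when one of them embeds in $S^3$.

This is correct by Theorem 1.3, and so Theorem 1.1 is proved. $\square$

## 8. The hardness of recognition

In this section, we prove Theorem 1.4 and Corollary 1.5. We use the nerve theorem in the following form (Section 4G of [5]). If an open cover of a paracompact space is good, then the map to the nerve given by any subordinate partition of unity is a homotopy equivalence.

*Proof of Theorem 1.4.* After subdividing, we may assume that $L$ is a simplicial complex. Let $S_1,\dots,S_q$ be the components of $\partial L$. Attach $S_j\times[0,2]$ to $L$ along $S_j\times\{0\}$. Triangulate it using only copies of the vertices of $S_j$ at heights $0$, $1$ and $2$, so that each simplex lies between consecutive heights. Let $K$ be the resulting complex. Then $|K|$ is homeomorphic to $L$.

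Suppose that (i) holds. Then $|K|$ has a PL embedding in $\mathbb R^3$. The closed stars of the vertices of $K$ in its barycentric subdivision form a tame good cover with nerve $K$. So (ii) holds. By Theorem 1.2, (ii) implies (iii).

Now assume (iii), and let $\{U_v\}$ be the cover. For a set $A$ of vertices, write $U[A]=\bigcup_{v\in A}U_v$. Let $U$ be the union of all the sets, and let $f\colon U\to|K|$ be given by a subordinate partition of unity. Let $A_0$ be the vertex set of $L$, let $A_j$ be that of $S_j\times\{1,2\}$, and let $B_j$ be that of $S_j\times\{2\}$. Note that $f$ sends $U[A_j]$ into $S_j\times[0,2]$.

*Step 1. Finding copies of the boundary components.*

The map $f$ sends $U[B_j]$ into $S_j\times[1,2]$. There, it is linearly homotopic to a map given by a partition of unity for the subcover indexed by $B_j$. So
$$f\colon U[B_j]\to S_j\times[1,2]$$
is a homotopy equivalence.

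Represent a generator of $H_2(U[B_j];\mathbb Z)\cong\mathbb Z$ by an embedded closed oriented surface. Using the loop theorem [6], compress it until each component is $\pi_1$-injective in $U[B_j]$. Some component $F_j$ is homologically non-trivial. So each side of $F_j$ in $S^3$ contains a point outside $U[B_j]$. An arc joining two such points has intersection number $\pm1$ with $F_j$, and hence $[F_j]$ is a generator.

Thus $f|F_j$ is $\pi_1$-injective and has degree $\pm1$ over $S_j$. It is therefore a homotopy equivalence. So it is homotopic in $S_j\times[1,2]$ to a homeomorphism onto $S_j\times\{2\}$.

*Step 2. The surfaces $F_j$ bound a submanifold of $U$.*

No edge of $K$ joins $B_j$ to $A_0$, or to $A_k$ for $k\ne j$. So the connected sets $U[A_0]$ and $U[A_0\cup A_k]$ are disjoint from $F_j$. Let $R_j$ be the compact submanifold of $S^3$ bounded by $F_j$ that misses them. Then $R_1,\dots,R_q$ are pairwise disjoint, and $R_j\cap U\subseteq U[A_j]$. Let $R$ be the closure of $S^3-\bigcup_jR_j$.

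If $R_j$ lay in $U$, then $F_j$ would be null-homologous in $U[A_j]$. This is impossible, since $f(F_j)$ is homologically non-trivial in $S_j\times[0,2]$. So $R_1$ contains a point $y\notin U$.

We claim that $R\subseteq U$. Orient each $F_j$ so that $f_*[F_j]$ is the class of the corresponding oriented component of $\partial|K|$. The sum of these classes is zero in $H_2(|K|)$. As $f$ is a homotopy equivalence, $\sum_j[F_j]=0$ in $H_2(U)$. But if $x\in R-U$, then an arc from $x$ to $y$ has intersection number $\pm1$ with $F_1$ and zero with every other $F_j$. Its endpoints lie outside $U$, and so this is a contradiction. The claim follows.

*Step 3. Embedding $L$.*

By Steps 1 and 2, $f|R$ is homotopic to a map $g\colon R\to|K|$ that restricts to a homeomorphism $\partial R\to\partial|K|$. Use this homeomorphism to attach $R_1,\dots,R_q$ to $|K|$, giving a closed orientable 3-manifold $M$.

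The map $g$ extends by the identity on each $R_j$ to a map $S^3\to M$. This is a homeomorphism over the interior of $R_1$, and so it has degree $\pm1$. It is therefore surjective on fundamental groups, and hence $M$ is simply connected. By Perelman's solution of the Poincaré conjecture [10], $M$ is the 3-sphere. It contains a copy of $L$, which proves (i). $\square$

*Proof of Corollary 1.5.* Theorem 1.4 is a polynomial-time reduction from 3-MANIFOLD EMBEDDING to both recognition problems. So both are NP-hard, by [4]. For the same reason, if TAME NERVE lies in NP, then so does 3-MANIFOLD EMBEDDING.

Conversely, suppose that 3-MANIFOLD EMBEDDING lies in NP. Then a certificate for TAME NERVE consists of a template with at most $Cm^{10}$ tetrahedra, together with a certificate that it embeds in $S^3$. By Theorem 1.3, this exists exactly when $K$ is tamely representable, and by Section 7.1, it can be verified in polynomial time. $\square$
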